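\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lie}{\operatorname{Lie}}
\DeclareMathOperator{\codim}{codim}
\newcommand{\vre}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Escape on average: a short proof]{A short proof of the dimension bound \\ for escape on average in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an exponentially mixing diagonalizable flow on a compact homogeneous space. Kleinbock and Mirzadeh bounded the Hausdorff dimension of the set of points whose trajectories stay outside a given set with frequency at least $\delta$. We derive a stronger bound from one differential inequality.
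\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a uniform lattice in a Lie group $G$ of dimension $d\ge1$, and let $\mu$ be the invariant probability measure on $X=G/\Gamma$. A one-parameter semigroup $F^+=(g_t)_{t\ge0}$ in $G$ acts on $X$ by left translations. Given $O\subset X$ and $0<\delta\le1$, the points which {\sl $\delta$-escape $O$ on average} form the set\footnote{If $O$ is not a Borel set, the integral may be read as an upper integral.}
$$
E_\delta(F^+,O):=\Big\{x\in X:\ \limsup_{t\to\infty}\frac1t\int_0^t1_{O^c}(g_sx)\,ds\ge\delta\Big\}.
$$
For an ergodic flow and an open set $O$, this set is null if $\delta>\mu(O^c)$ and conull otherwise. In the first case one expects its Hausdorff dimension to be less than $d$. For the smaller set of points whose trajectories eventually avoid $O$, this is the subject of the Dimension Drop Conjecture; see \cite{KW, KMi1} for compact spaces and \cite{EKP, KMi2} for noncompact ones.

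Some notation is needed for the statements. We give $G$ a right-invariant Riemannian metric, which induces metrics on $X$ and on every Lie subgroup $P$ of $G$. All of them are written `$\dist$', and $B^P(r)$ is the open $r$-ball around the identity in $P$. The {\sl inner $r$-core} of $O$ is
$$
\sigma_rO:=\{x\in X:\dist(x,O^c)>r\}.
$$
Hausdorff dimension and codimension are denoted by `$\dim$' and `$\codim$'. The constants implied by $\ll$ and $\gg$ may depend on $X$, $F^+$ and the subgroup $P$ under consideration, but never on $O$, $r$, $\delta$, or on points and times. The flow is {\sl exponentially mixing} if, for some $\gamma>0$ and $\ell\in\N$,
\begin{equation}\label{em}
\Big|\int_X\varphi(x)\psi(g_tx)\,d\mu(x)-\int_X\varphi\,d\mu\int_X\psi\,d\mu\Big|\ll e^{-\gamma t}\|\varphi\|_\ell\|\psi\|_\ell
\end{equation}
whenever $\varphi,\psi\in C^\infty(X)$ and $t\ge0$. Here $\|\cdot\|_\ell$ is the $L^2$ Sobolev norm of order $\ell$; we use only that $\|\cdot\|_\ell\ll\|\cdot\|_{C^\ell}$.

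\smallskip
We can now recall the theorem of Kleinbock and Mirzadeh. For $y,s\in[0,1]$ let
$$
\phi(y,s):=(1-s)\log\frac1{1-\frac y2}-2(1-s)\log\frac1{1-s}-s\log\frac{1+\frac y4}{s},
$$
the values at $s=0$ and $s=1$ being defined by continuity.

\begin{thm}[{\cite[Theorem 1.2]{KMi3}}]\label{old}
Suppose that $F^+$ is $\Ad$-diagonalizable and that its action on $X$ is exponentially mixing. Then there is $r_1>0$ such that
\begin{equation}\label{oldbound}
\codim E_\delta(F^+,O)\gg\frac{\mu(\sigma_rO)\cdot\phi\big(\mu(\sigma_rO),\sqrt{1-\delta}\big)}{\log\frac1r}
\end{equation}
for all $O\subset X$, $0<r<r_1$ and $0<\delta\le1$.
\end{thm}

The purpose of this note is to give a short proof of Theorem \ref{old}. The argument leads to a better estimate.

\begin{thm}\label{main}
Under the assumptions of Theorem \ref{old} there is $r_1>0$ such that
\begin{equation}\label{newbound}
\codim E_\delta(F^+,O)\gg\frac{\big(\mu(\sigma_rO)+\delta-1\big)^2}{\mu(\sigma_rO)\,\log\frac1r}
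\end{equation}
for all $O\subset X$, $0<r\le r_1$ and $1-\mu(\sigma_rO)<\delta\le1$.
\end{thm}

Letting $r\to0$, or taking $\delta=1$, we obtain

\begin{cor}\label{cor}
If $O$ is open, then $\codim E_\delta(F^+,O)>0$ for every $\delta>\mu(O^c)$. Also, for all $O\subset X$ and $0<r\le r_1$,
$$
\codim E_1(F^+,O)\gg\frac{\mu(\sigma_rO)}{\log\frac1r}.
$$
\end{cor}

In comparison, \eqref{oldbound} is nontrivial only if $\delta>1-\mu(\sigma_rO)^2/4$, and at $\delta=1$ its numerator has order $\mu(\sigma_rO)^2$.

\smallskip
The paper \cite{KMi3} also treats orbits of certain subgroups of the {\sl unstable horospherical subgroup}
$$
H:=\{g\in G: g_{-t}gg_t\to e\text{ as }t\to+\infty\}.
$$
These are singled out by the following property, which comes from \cite{KMi1}.

\begin{defn}\label{eep}
A Lie subgroup $P$ normalized by $F^+$, with Haar measure $\nu$, has the {\sl Effective Equidistribution Property} {\rm (EEP)} if there are $\gamma,t_0>0$ and $\ell\in\N$ for which
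$$
\Big|\int_Pf(h)\psi(g_thx)\,d\nu(h)-\int_Pf\,d\nu\int_X\psi\,d\mu\Big|\ll e^{-\gamma t}\|f\|_{C^\ell}\max\big(\|\psi\|_{C^1},\|\psi\|_\ell\big)
$$
whenever $x\in X$, $t\ge t_0$, $\psi\in C^\infty(X)$, and $f\in C^\infty(P)$ is supported in $B^P(1)$.
\end{defn}

Our proof covers such orbits as well.

\begin{thm}\label{leaf}
Let $X$, $F^+$ and $r_1$ be as in Theorem \ref{main}, and let $P$ be a connected Lie subgroup of $H$ with {\rm (EEP)}. Then
$$
\dim P-\dim\big(E_\delta(F^+,O)\cap Px\big)\gg\frac{\big(\mu(\sigma_rO)+\delta-1\big)^2}{\mu(\sigma_rO)\,\log\frac1r}
$$
for all $x\in X$, $O\subset X$, $0<r\le r_1$ and $1-\mu(\sigma_rO)<\delta\le1$.
\end{thm}

Here is the idea. Let $S_t$ be the ergodic integral of a smooth function $0\le\psi\le1_O$. The derivative of $\int e^{-\lambda S_t}$ with respect to {\sl time} is $-\lambda\int(\psi\circ g_t)e^{-\lambda S_t}$. A small random translation in the unstable direction preserves Haar measure and equidistributes the endpoint $g_tx$, while changing $S_t(x)$ by an amount bounded independently of $t$. So, at a small cost, the factor $\psi\circ g_t$ can be replaced by its mean. It follows that $\int e^{-\lambda S_t}$ decays exponentially, and a count of balls gives the dimension bound.

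The proof in \cite{KMi3} tessellates $P$, counts Bowen boxes by induction for each pattern of good and bad time intervals, sums over the patterns using Stirling's formula, and passes from $H$ to $X$ by a product theorem for dimension. None of these steps is needed here. Our proof of Theorem \ref{main} starts from \eqref{em} and quotes no other result from dynamics.

The closest work in method is that of Kim and Mor \cite{KiM}. For semisimple $G$ and arbitrary lattices they prove a two-sided large deviation estimate, in which the dependence of the rate on the test function is not explicit. In their setting it can be used to obtain the first assertion of Corollary \ref{cor}. They too perturb the initial point by contracted random elements of $H$. They use an independent element for every time step, control the densities of the resulting convolutions, and apply Azuma's inequality to a martingale. Differentiating in time lets us use a single random element, with no convolutions or martingales.

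The other ingredients also have precedents. Contracted translations are used to iterate integral inequalities in \cite{KKLM}. Ghosh and Goldstein \cite{GG} derive a differential inequality for a Laplace transform from a bounded coupling, though they differentiate in $\lambda$. Lemma \ref{equi} is a form of Margulis' thickening argument, cf.\ \cite{KM, KMi1}. The passage from large deviations to dimension is standard, see \cite{KR, MRC}.

\smallskip
In \S\ref{compare} we check that our estimates imply those of \cite{KMi3}. Section \ref{aux} fixes the set-up and the function $\psi$. The differential inequality is proved in \S\ref{integral}, and the balls are counted in \S\ref{end}.

\section{Theorem \ref{main} $\Rightarrow$ Theorem \ref{old}}\label{compare}

Put $y=\mu(\sigma_rO)$ and $s=\sqrt{1-\delta}$. We may assume that $\phi(y,s)>0$. Since $\log\frac1{1-y/2}\le y$ and $\log\frac1{1-s}\ge s$, we have $\phi(y,s)\le(1-s)(y-2s)$. Hence $\phi(y,s)\le1$ and $s<y/2$. Thus $1-\delta=s^2<y/4$, so Theorem \ref{main} applies, and
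$$
\frac{(y+\delta-1)^2}{y}\ge\frac9{16}\,y\ge\frac9{16}\,y\,\phi(y,s).
$$
This proves \eqref{oldbound}. By the same inequality Theorem \ref{leaf} implies \cite[Theorem 1.5]{KMi3}, which is the analogue of \eqref{oldbound} for $E_\delta(F^+,O)\cap Px$.

\section{Auxiliary facts}\label{aux}

\subsection{The set-up}
We prove both theorems at once, using a pair of groups $P\subset Q$:
\begin{itemize}
\item for Theorem \ref{main}, $P=H$ and $Q=G$;
\item for Theorem \ref{leaf}, $P$ is the given subgroup and $Q=P$.
\end{itemize}
In both cases the task is to bound the dimension of $E_\delta(F^+,O)\cap Qx$. The group $Q$ is unimodular, because $G$ has a lattice and $P$ is nilpotent. So its Riemannian volume $\nu$ is invariant on both sides. Also $\dim Q\ge1$, as the trivial group does not have (EEP).

The number $r_1\le1/2$ will be small in terms of $X$ and $F^+$ only. In particular we require $g\mapsto gx$ to be injective on $B^G(r_1)$ for all $x\in X$. Fix $O$ and $0<r\le r_1$, and put
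$$
y:=\mu(\sigma_rO).
$$
We assume that $y>0$ and $O\ne X$; otherwise there is no admissible $\delta$, or $E_\delta(F^+,O)$ is empty.

\subsection{Expansion and contraction}
Write $\Lie(G)=\tilde{\mathfrak h}\oplus\mathfrak h$, where $\tilde{\mathfrak h}$ corresponds to the eigenvalues of $\Ad g_1$ of modulus at most $1$, and $\mathfrak h=\Lie(H)$ to the others. In a right-invariant frame, both conjugation and left translation by $g$ have derivative $\Ad g$. As $\Ad g_1$ is diagonalizable, there are therefore $0<a\le b$ such that for all $t\ge0$
\begin{align}
\dist\big(g_t\exp(v)g_{-t},e\big)&\ll\|v\|&&(v\in\tilde{\mathfrak h}),\label{neutral}\\
\dist(g_{-t}hg_t,e)&\ll e^{-at}&&(h\in B^P(1)),\label{contract}\\
\dist(g_tx,g_tx')&\ll e^{bt}\dist(x,x')&&(x,x'\in X).\label{expand}
\end{align}
The estimate \eqref{contract} holds in the metric of $P$, and hence also in that of $G$. Note also that the maps $Q\to X$, $q\mapsto qx$, are $1$-Lipschitz.

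\subsection{A test function}
The flow is mixing and preserves each component of $X$, so $X$ is connected. Hence some point lies at distance exactly $3r/4$ from $O^c$. The open $r/4$-ball around it is contained in $\sigma_{r/2}O\smallsetminus\sigma_rO$. Thus $\mu(\sigma_{r/2}O)\ge y+cr^d$, where $c>0$ depends only on $X$.

Let $dg$ be the Riemannian volume on $G$. Rescaling a bump function in exponential coordinates gives, for $0<\vre\le r_1$, a smooth probability density $\varphi_\vre$ supported in $B^G(\vre)$ with $\|\varphi_\vre\|_{C^k}\ll\vre^{-d-k}$ for each fixed $k$. Define
$$
\psi(x):=\int_G\varphi_{r/2}(g)\,1_{\sigma_{r/2}O}(g^{-1}x)\,dg,\qquad S_t(x):=\int_0^t\psi(g_sx)\,ds.
$$
Derivatives of $\psi$ fall on $\varphi_{r/2}$, whose support has volume $\ll r^d$. Therefore
\begin{equation}\label{psi}
0\le\psi\le1_O,\qquad\int_X\psi\,d\mu\ge y+cr^d,\qquad\|\psi\|_{C^k}\ll r^{-k}.
\end{equation}
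In particular, the Lipschitz constant of $\psi$ is $\ll r^{-1}$.

\section{Equidistribution of translates and an integral estimate}\label{integral}

Put
$$
T:=C\log\frac1r,
$$
where $C$ is a large constant independent of $O$ and $r$. Since $r\le1/2$, by enlarging $C$ we can make $e^{-aT}$ and $e^{-\gamma T}$ smaller than any fixed positive multiple of a fixed power of $r$. We also require that $aT\ge1$. The implied constants in this section do not depend on $C$.

\begin{lem}\label{equi}
If $C$ is large enough, there is a probability measure $\theta$ on $B^P(1)$ such that
$$
\int\psi(g_Thx)\,d\theta(h)\ge y\qquad\text{for all }x\in X.
$$
\end{lem}

\begin{proof}
By \eqref{psi}, it is enough to bring the integral within $cr^d$ of $\int_X\psi\,d\mu$. In the case of Theorem \ref{leaf}, take $d\theta=f\,d\nu$ for a fixed smooth probability density $f$ supported in $B^P(1)$. By (EEP) the error is $\ll e^{-\gamma T}r^{-\ell}$, which suffices for large $C$.

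In the case of Theorem \ref{main}, let $\vre=r^{d+2}$. By the inverse function theorem, every $g\in B^G(\vre)$ factors as $g=\exp(v)\exp(u)$, where $v\in\tilde{\mathfrak h}$ and $u\in\mathfrak h$ depend smoothly on $g$ and have norm $\ll\vre$. Let $\theta$ be the image of $\varphi_\vre(g)\,dg$ under $g\mapsto\exp(u)$. For small $r_1$ it is carried by $B^H(1)$. By \eqref{neutral}, the points $g_Tgx$ and $g_T\exp(u)x$ are at distance $\ll\vre$, so
$$
\Big|\int\psi(g_Thx)\,d\theta(h)-\int_G\varphi_\vre(g)\psi(g_Tgx)\,dg\Big|\ll\frac\vre r=r^{d+1}.
$$
The image of $\varphi_\vre(g)\,dg$ under $g\mapsto gx$ has a smooth density with respect to $\mu$, of $C^\ell$ norm $\ll\vre^{-d-\ell}$. So \eqref{em} gives
$$
\Big|\int_G\varphi_\vre(g)\psi(g_Tgx)\,dg-\int_X\psi\,d\mu\Big|\ll e^{-\gamma T}\vre^{-d-\ell}r^{-\ell}.
$$
The first error is at most $cr^d/2$ if $r_1$ is small, and so is the second if $C$ is large.
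\end{proof}

For $h\in B^P(1)$ and $t\ge2T$ let
$$
h_t:=g_{-(t-T)}\,h\,g_{t-T}\in P,\qquad\text{so that}\qquad g_th_t=g_T\,h\,g_{t-T}.
$$
Translation by $h_t$ has little effect on a trajectory before the time $t-2T$, which gives the next lemma.

\begin{lem}\label{past}
If $C$ is large enough, then $S_t(h_tx)\le S_t(x)+3T$ for all $x\in X$, $h\in B^P(1)$ and $t\ge2T$.
\end{lem}

\begin{proof}
For $0\le s\le t-2T$, \eqref{contract} gives
$$
\dist(g_sh_tx,g_sx)\le\dist(g_sh_tg_{-s},e)\ll e^{-a(t-T-s)}.
$$
Hence
$$
\int_0^{t-2T}\big|\psi(g_sh_tx)-\psi(g_sx)\big|\,ds\ll r^{-1}e^{-aT},
$$
and for large $C$ this integral is at most $T$. Since $0\le\psi\le1$, the interval $[t-2T,t]$ contributes at most $2T$.
\end{proof}

From now on $C$ is fixed. The following estimate is the main step.

\begin{prop}\label{decay}
Let $x\in X$, $0<\lambda<a$ and $\beta:=\lambda ye^{-3\lambda T}$. Then
$$
\sup_{t\ge0}\ e^{\beta t}\int_{B^Q(2)}e^{-\lambda S_t(qx)}\,d\nu(q)<\infty.
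$$
\end{prop}

\begin{proof}
The function $\chi(q):=\max\big(3-\dist(q,e),0\big)$ on $Q$ is $1$-Lipschitz, has compact support, and is at least $1$ on $B^Q(2)$. It suffices to bound $e^{\beta t}Z(t)$, where
$$
Z(t):=\int_Q\chi(q)\,e^{-\lambda S_t(qx)}\,d\nu(q).
$$
Let $t\ge2T$ and $h\in B^P(1)$. Since $\dist(h_tq,q)=\dist(h_t,e)$, \eqref{contract} shows that
$$
\int_Q|\chi(h_tq)-\chi(q)|\,d\nu(q)\le Me^{-at}
$$
with $M$ independent of $t$ and $h$. Differentiate $Z$, then substitute $h_tq$ for $q$, and apply Lemma \ref{past}:
\begin{align*}
-\frac{Z'(t)}\lambda&=\int_Q\chi(q)\,\psi(g_tqx)\,e^{-\lambda S_t(qx)}\,d\nu(q)\\
&=\int_Q\chi(h_tq)\,\psi(g_th_tqx)\,e^{-\lambda S_t(h_tqx)}\,d\nu(q)\\
&\ge e^{-3\lambda T}\int_Q\chi(q)\,\psi(g_Th\,g_{t-T}qx)\,e^{-\lambda S_t(qx)}\,d\nu(q)-Me^{-at}.
\end{align*}
Now integrate with respect to $d\theta(h)$ and use Lemma \ref{equi} at the points $g_{t-T}qx$. The result is
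$$
Z'(t)\le-\beta Z(t)+\lambda Me^{-at}\qquad(t\ge2T).
$$
In other words, $\big(e^{\beta t}Z(t)\big)'\le\lambda Me^{-(a-\beta)t}$. The right side is integrable on $[2T,\infty)$ because $\beta\le\lambda<a$, so $e^{\beta t}Z(t)$ is bounded.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{leaf}}\label{end}

Let $1-y<\delta\le1$. Choose $\alpha$ with $1-\delta<\alpha<y$, and take
$$
\lambda:=\frac{y-\alpha}{6yT}<a.
$$
With $\beta$ as in Proposition \ref{decay}, the inequality $e^{-3\lambda T}\ge1-3\lambda T$ gives
\begin{equation}\label{kappa}
\kappa:=\frac{\beta-\lambda\alpha}b\ge\frac{\lambda(y-\alpha-3\lambda Ty)}b=\frac{(y-\alpha)^2}{12\,b\,yT}.
\end{equation}
Note that $\kappa<a/b\le1\le\dim Q$.

Fix $x\in X$, and for $n\in\N$ let
$$
A_n:=\{q\in B^Q(1):S_n(qx)\le\alpha n\},\qquad\rho_n:=e^{-bn}.
$$
Suppose that $q\in B^Q(1)$ and $qx\in E_\delta(F^+,O)$. Since $1_{O^c}\le1-\psi$, we have $\liminf_{t\to\infty}S_t(qx)/t\le1-\delta<\alpha$. As $S_{\lfloor t\rfloor}\le S_t$, it follows that $q$ lies in infinitely many of the sets $A_n$.

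Take a maximal $2\rho_n$-separated subset of $A_n$, and let $N_n$ be its cardinality. The open $\rho_n$-balls around its points are disjoint, lie in $B^Q(2)$, and have volume $\gg\rho_n^{\dim Q}$. If $\dist(q,q')<\rho_n$, then by \eqref{expand}
$$
|S_n(qx)-S_n(q'x)|\ll r^{-1}\int_0^ne^{b(s-n)}\,ds\ll r^{-1}.
$$
So on these balls $S_n(qx)-\alpha n$ is bounded above independently of $n$. Proposition \ref{decay} now gives, with $M'$ independent of $n$,
$$
N_n\,\rho_n^{\dim Q}\,e^{-\lambda\alpha n}\le M'e^{-\beta n},\qquad\text{that is,}\qquad N_n\le M'\rho_n^{\kappa-\dim Q}.
$$
Thus $\sum_nN_n\rho_n^{s}<\infty$ for every $s>\dim Q-\kappa$. By maximality, $A_n$ is covered by $N_n$ balls of radius $2\rho_n$. Using these covers for all $n\ge n_0$ and letting $n_0\to\infty$, we see that $\limsup_nA_n$ has zero $s$-dimensional Hausdorff measure. Since $q\mapsto qx$ is Lipschitz,
$$
\dim\big(E_\delta(F^+,O)\cap B^Q(1)x\big)\le\dim Q-\kappa.
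$$

Every $Q$-orbit is a countable union of sets of the form $B^Q(1)x$, so the same bound holds for whole orbits. Letting $\alpha\to1-\delta$ in \eqref{kappa}, we conclude that for all $x\in X$
$$
\dim Q-\dim\big(E_\delta(F^+,O)\cap Qx\big)\ge\frac1{12\,b\,C}\cdot\frac{(y+\delta-1)^2}{y\log\frac1r}.
$$
This is Theorem \ref{main} when $Q=G$, and Theorem \ref{leaf} when $Q=P$. \qed

\end{document}
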